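\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}

\title{On the Higher Spin Dual of the Critical $O(N)$ Model\\ at Finite $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the loop expansion of higher spin gauge theory in $AdS_4$ with $\Delta=2$ boundary condition can be summed, and that its sum equals the interacting $O(N)$ vector model at every finite $N>0$. Both sides are regulated by the same, arbitrarily high, cutoff on the harmonics of the scalar operator on $S^3$. The only assumption is the perturbative duality with the free theory. The Borel transform is analytic in a strip whose width does not depend on the cutoff, and an explicit rearrangement of the Witten diagrams converges absolutely.
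\end{abstract}

\section{Introduction}

Vasiliev's minimal bosonic theory in $AdS_4$ \cite{V} contains a gauge field of each even spin $s\geq2$, together with a conformally coupled scalar. The scalar can be quantized so that its dual operator has dimension $\Delta=1$ or $\Delta=2$. According to the conjecture of \cite{KP,SS}, the first choice describes the singlets of $N$ free scalars $\phi_i$ in three dimensions. The second describes the critical $O(N)$ model, in which a Lagrange multiplier $\alpha$ constrains $\phi_i\phi_i$. Bulk loops are counted by $1/N$.

Giombi and Yin \cite{GY} showed that the second duality is a consequence of the first at each order in $1/N$. Their argument extends the large $N$ Legendre transform of \cite{W,GK}. It rests on the fact, also found in \cite{HR}, that the two scalar propagators differ by a product of boundary to bulk propagators (see \cite{GST,GKP} for later applications).

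An equality of power series does not settle what happens at a given $N$. The series may diverge, and it cannot distinguish two answers that differ by $e^{-N}$. The vector model does have instanton saddles, and for $4<d<6$ they make it unstable \cite{GHKPT}. Two routes beyond perturbation theory have been proposed. Bekaert, Joung and Mourad \cite{BJM} observed that if a bulk path integral reproduces the free theory at finite $N$, then a formal Hubbard--Stratonovich transformation gives the critical theory. Aharony, Chester, Sheaffer and Urbach \cite{ACSU}, extending \cite{dMK,ACU}, constructed such a path integral by a change of variables from the boundary theory. It contains a second tower of bulk fields, which enforce the finite $N$ constraints. Both routes take a non-perturbative definition of the bulk as additional input. They leave open whether the Witten diagrams themselves have a sum, and whether it is the right one.

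In this paper we answer both questions affirmatively, under the same assumption as \cite{GY}. The critical model needs a regulator, even order by order. We work on $S^3$ and keep the harmonics of $\alpha$ up to an arbitrary level $L$, while the $\phi_i$ remain continuum fields. In the bulk, this means changing the boundary condition on the same harmonics of the scalar. Let $\sum_kc_kN^{-k}$ be the Witten diagram expansion of any unnormalized correlator of currents and scalars, and let $Z_N$ be the exact correlator of the regulated vector model. We prove that $B(t)=\sum_kc_kt^k/k!$ is holomorphic in the strip $|\Im t|<\pi/2$, and that for \emph{every} $N>0$
\begin{equation}\label{main}
\begin{aligned}
Z_N&=N\int_0^\infty dt\,e^{-Nt}B(t)\\
&=c_0+\frac{c_1}{N+2}+\frac{c_2+2c_1}{(N+2)(N+4)}+\frac{c_3+6c_2+8c_1}{(N+2)(N+4)(N+6)}+\cdots,
\end{aligned}
\end{equation}
where the series converges absolutely. Neither the strip nor the range of $N$ depends on $L$, and the same holds all along the flow from $\Delta=1$ to $\Delta=2$. Thus bulk perturbation theory determines the correlators even at $N=1,2,3$, and no instanton terms have to be added. Expanding (\ref{main}) in $1/N$ gives back the result of \cite{GY}, written on the sphere.

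Since (\ref{main}) is an identity at each cutoff, the two sides have the same continuum limits. We do not prove that such a limit exists at finite $N$, which is the problem of constructing the critical model itself. Nor do we exchange the limit with the summation.

Borel summability in $1/N$ has been proved for the lattice sigma model at high temperature \cite{K,FMR}, for the two-dimensional quartic model \cite{BR}, and for the zero-dimensional model \cite{DMSS,FGPV}. Here there is no small coupling, and the number of interacting modes is arbitrary. We use the known principle that an integral over a single steepest descent contour is a Borel sum \cite{SSV,DMSS}. The new step is to integrate over $\alpha$ in polar coordinates. Along each ray the action is the logarithm of a determinant with only real zeros, and we show that this forces a single contour, with bounds uniform in the direction.

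We describe the boundary and bulk correlators in sections 2 and 3. Section 4 treats a single mode, and section 5 gives the general argument. The appendix contains an example in which the series diverges and the width of the strip is optimal.

\section{Correlators in the critical $O(N)$ model at finite $N$}

Let $P=-\nabla^2+\frac34$ be the conformal Laplacian on the unit $S^3$. Its real orthonormal harmonics $Y_a$ have eigenvalues $n_a^2-\frac14$, and there are $n^2$ of them at level $n=1,2,\ldots$. Let $E$ be the real span of those with $n_a\leq L$, and let $M=\dim E$. Sums over $a$ run over these $M$ harmonics. We write $\cO_a$ for the modes of $\cO=\frac12:\!\phi_i\phi_i\!:$, and define the regulated model by weighting the free theory with
\begin{equation}\label{weight}
\exp\Big[-\frac8N\sum_af_a(\cO_a-r_a)^2\Big],\qquad 0<f_a\leq\infty,\quad r_a\in\mathbb R .
\end{equation}
Finite $f_a$ gives the quartic interaction. For $f_a=\infty$ the weight means $\delta(\cO_a-r_a)$, which is the constraint of the critical sigma model. The $r_a$ are mass counterterms, and we leave them arbitrary.

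We now introduce $\alpha=\sum_a\alpha_aY_a$ and integrate out $\phi_i$. For real $\alpha$, the operator $A(\alpha)=P^{-1/2}\alpha P^{-1/2}$ is self-adjoint and Hilbert--Schmidt. Indeed, in terms of the chordal distance,
\begin{equation}\label{bubble}
\Tr A(\alpha)^2=\int d^3x\,d^3y\,\frac{\alpha(x)\alpha(y)}{16\pi^2|x-y|^2}=\sum_a\frac{\alpha_a^2}{8n_a}.
\end{equation}
Let $X$ be any product of modes $\alpha_a$ and of currents $J^{(s)}(x)/N$ at distinct points. Then
\begin{equation}\label{free}
\big\langle X\,e^{-\int\alpha\cO}\big\rangle_{\rm free}=e^{-NW(\alpha)}F_X(\alpha),\qquad
W=\tfrac12\Tr\big[\log(1+A)-A\big],
\end{equation}
where $F_X$ is the sum of the Wick contractions of $X$ with propagator $(P+\alpha)^{-1}$. It is a polynomial in $1/N$. Define
\begin{equation}\label{S}
S(\alpha)=W(\alpha)-\sum_a\frac{\alpha_a^2}{32f_a}=-\sum_a\frac{\alpha_a^2}{32d_a}+O(\alpha^3),\qquad
\frac1{d_a}=\frac1{f_a}+\frac1{n_a},
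\end{equation}
and $F(\alpha)=e^{r\cdot\alpha}F_X(\alpha)$. Writing (\ref{weight}) as a Fourier integral gives $\langle X\rangle=Z_N[X]/Z_N[1]$, with
\begin{equation}\label{Z}
Z_N[X]=\prod_a\Big(\frac N{32\pi d_a}\Big)^{1/2}\int_Ed^M\sigma\;e^{-NS(i\sigma)}F(i\sigma).
\end{equation}
This formula also defines the model for non-integer $N>0$. We will need three of its properties. Throughout, $c$ and $C$ are positive constants that may depend on $L,f,r,X$, and $u$ is a unit vector in $E$.

\paragraph{Growth of the action.} Let $\lambda$ run over the eigenvalues of $A(u)$, and set $q=\sum_au_a^2/(16f_a)\geq0$. Then, uniformly in $u$,
\begin{equation}\label{growth}
\Phi_u(R)\equiv\frac{qR^2}2+\frac14\sum_\lambda\frac{\lambda^2R^2}{(1+|\lambda|R)^2}\;\geq\;cR^{3/2}-C .
\end{equation}
To see this, note that $\sup|u|$ is bounded below and $|\nabla u|$ is bounded above on the unit sphere of $E$. Hence there is a $\delta>0$ such that each $u$ obeys $u\geq\delta$, or $u\leq-\delta$, on some ball of radius $\delta$. By Weyl's law, for large $R$ the Dirichlet eigenfunctions of $P$ on this ball with eigenvalue at most $\delta R$ span a space of dimension at least $cR^{3/2}$. On this space $\int u\phi^2$ has a fixed sign and modulus at least $R^{-1}\langle\phi,P\phi\rangle$. By the min-max principle, at least $cR^{3/2}$ eigenvalues obey $|\lambda|\geq1/R$. Each contributes at least $1/16$ to $\Phi_u(R)$.

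\paragraph{Growth of the insertions.} The coefficient of each power of $1/N$ in $F(zu)$ is continuous in $(u,z)$ and holomorphic in $z$, wherever $1+zA(u)$ is invertible. For any $y_0>0$ it obeys
\begin{equation}\label{Fbound}
|F(zu)|\leq Ce^{C|z|},\qquad|\Im z|\geq y_0 .
\end{equation}
This follows from the identity
\begin{equation}
(P+\alpha)^{-1}(x,y)=\sum_{j<2p}\big[P^{-1}(-\alpha P^{-1})^j\big](x,y)+\int v_x\,(1+A)^{-1}v_y,
\end{equation}
where $v_x=P^{-1/2}(\alpha P^{-1})^p\delta_x$. Each $P^{-1}$ gains two Sobolev derivatives. For large enough $p$, all the derivatives of $v_x$ that occur in the currents are therefore polynomials in $\alpha$ with values in $L^2$. The finite sum is a polynomial in $\alpha$ and is smooth for $x\neq y$. When both ends lie on the same current, its terms must be assigned a finite part. This is the choice of contact terms in the free correlators $\langle J\cO\cdots\cO\rangle$. We fix one such choice, and the result is again a polynomial in $\alpha$. Finally, $\|(1+zA(u))^{-1}\|\leq|z|/|\Im z|$ because $A(u)$ is self-adjoint. So $F_X$ grows at most polynomially, which gives (\ref{Fbound}).

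Since $\Re S(iRu)=\frac12qR^2+\frac14\sum_\lambda\log(1+\lambda^2R^2)\geq\Phi_u(R)$, the integral (\ref{Z}) converges absolutely for all $N>0$. Moreover, $\sigma=0$ is the unique minimum of $\Re S(i\sigma)$ and is nondegenerate. By Laplace's method, the Gaussian expansion of (\ref{Z}) about this point is its asymptotic expansion at large $N$.

\paragraph{Positivity.} We have $Z_N[1]>0$ for all $N>0$. Here we use the loop representation of \cite{Sy,LJ}. The Feynman--Kac formula gives $(k-1)!\Tr A(\sigma)^k=\int d\mu(\ell)\,\sigma(\ell)^k$ for $k\geq2$. In this formula $\mu$ is the positive measure on Brownian loops associated with $P$, and $\sigma(\ell)$ is the integral of $\sigma$ along the loop. Summing over $k$ for small $\sigma$ gives
\begin{equation}
-W(i\sigma)=\frac12\int d\mu(\ell)\,\big[e^{-i\sigma(\ell)}-1+i\sigma(\ell)\big].
\end{equation}
Loops of duration $T$ are suppressed by $e^{-3T/4}$, so both sides are real analytic and the equality holds on all of $E$. By the L\'evy--Khintchine formula, $e^{-NS(i\sigma)}$ is then the Fourier transform of a probability distribution for every $N>0$. Its density $p_N$ is real analytic by (\ref{growth}), and hence positive almost everywhere. It follows that $p_N=p_{N/2}*p_{N/2}$ is positive everywhere, and $Z_N[1]$ is a positive multiple of $p_N(r)$.

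\section{Correlators from higher spin gauge theory in $AdS_4$}

Write the Euclidean $AdS_4$ metric as $(d\tau^2+d\Omega_3^2)/\sinh^2\tau$, with the boundary at $\tau=0$. A mode $\varphi=\sinh\tau\,\chi_a(\tau)Y_a$ of the canonically normalized scalar obeys the linearized equation $\chi_a''=n_a^2\chi_a$. The $\Delta=1$ condition is $\chi_a'(0)=0$, and the $\Delta=2$ condition is $\chi_a(0)=0$. We impose
\begin{equation}\label{bc}
\chi_a'(0)=f_a\,\chi_a(0),\qquad n_a\leq L,
\end{equation}
and keep the $\Delta=1$ condition on the higher harmonics. For $\tau>\tau'$, the propagator of the mode is
\begin{equation}\label{prop}
\langle\chi_a(\tau)\chi_a(\tau')\rangle=e^{-n_a\tau}\,\frac{n_a\cosh n_a\tau'+f_a\sinh n_a\tau'}{n_a(n_a+f_a)} .
\end{equation}
At $f_a=0$, comparison with $\langle\cO_a\cO_a\rangle=N/(16n_a)$ identifies $\cO_a$ with $\frac14\sqrt N\chi_a(0)$. Its boundary to bulk propagator is then $K_a=\frac{\sqrt N}{4n_a}\sinh\tau\,e^{-n_a\tau}Y_a$. From (\ref{prop}), the scalar propagator for the condition (\ref{bc}) is
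\begin{equation}\label{cut}
G_f(x,x')=G_{\Delta=1}(x,x')-\frac{16}N\sum_ad_a\,K_a(x)K_a(x').
\end{equation}
This is the factorization of \cite{HR,GY}, written on the sphere. An external $\alpha_a$ is identified with $4\chi_a'(0)/\sqrt N$. Differentiating (\ref{prop}) gives its propagators,
\begin{equation}\label{legs}
\langle\varphi\,\alpha_a\rangle=\frac{16d_a}NK_a,\qquad\langle\alpha_a\alpha_b\rangle=-\frac{16d_a}N\delta_{ab}.
\end{equation}

As in \cite{GY}, the boundary condition enters the Feynman rules only through the scalar propagators, and we make one assumption about the interactions.

\medskip\noindent{\bf Assumption.} \emph{With $\Delta=1$ boundary condition, the Witten diagrams of each order in $1/N$ add up to the corresponding term of the free correlators $\langle J\cdots J\,\cO_{a_1}\cdots\cO_{a_m}\rangle$.}
\medskip

For Vasiliev's equations this is the $\Delta=1$ conjecture. For the bulk action of \cite{ACU} it holds by construction.

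Let $c_k$ be the coefficient of $N^{-k}$ in the sum of all Witten diagrams, connected or not, for $Xe^{r\cdot\alpha}$ with boundary condition (\ref{bc}). We hold $r$ fixed in counting powers of $N$. We divide by the vacuum diagrams of the $\Delta=1$ theory and omit the one-loop determinant, both of which cancel from normalized correlators. Then
\begin{equation}\label{pert}
Z_N[X]\sim\sum_{k\geq0}c_kN^{-k}\qquad(N\to\infty).
\end{equation}

This is the result of \cite{GY}, and we recall the argument in our notation. The rules (\ref{cut}) and (\ref{legs}) are those of a field $\varphi=\varphi_1-\sum_a\alpha_aK_a$. Here $\varphi_1$ has propagator $G_{\Delta=1}$, and $\alpha=i\sigma$ is independent of it, with Gaussian weight $\exp[N\sum_a\alpha_a^2/(32d_a)]$. At fixed $\alpha$ we obtain all $\Delta=1$ diagrams for $Xe^{-\int\alpha\cO}$, except those containing a line that joins two $\cO$'s directly. Such lines exponentiate to $\exp[N\sum_a\alpha_a^2/(32n_a)]$. By the assumption, the sum at fixed $\alpha$ is therefore (\ref{free}) divided by this exponential. Averaging it with $e^{r\cdot\alpha}$ over $\alpha$ gives the Gaussian expansion of (\ref{Z}).

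\section{A single mode of the scalar}

Fix $u$, and restrict the action to the complex line through it:
\begin{equation}
w(z)=S(zu)=-\frac{qz^2}2+\frac12\sum_\lambda\big[\log(1+\lambda z)-\lambda z\big].
\end{equation}
When $M=1$ this is the whole action. Let $I$ be the open interval of real $x$ on which all $1+\lambda x>0$. With principal logarithms, $w$ is holomorphic on $\Omega=(\mathbb C\setminus\mathbb R)\cup I$. We can write
\begin{equation}\label{m}
w=-z^2m(z),\qquad m(z)=\frac q2+\frac12\sum_\lambda\lambda^2\int_0^1\frac{s\,ds}{1+s\lambda z}.
\end{equation}
Let $z=x+iy=|z|e^{i\theta}$ with $y>0$. For real $\kappa$ we have $\Im[z/(1+\kappa z)]=y/|1+\kappa z|^2$. Applying this to $w'$ and to $zm=-w/z$ gives
\begin{align}
-\Im w'&=y\Big[q+\frac12\sum_\lambda\frac{\lambda^2}{|1+\lambda z|^2}\Big]>0,\label{pos1}\\
y\Re w-x\Im w&=y|z|^2\Big[\frac q2+\frac12\sum_\lambda\lambda^2\int_0^1\frac{s\,ds}{|1+s\lambda z|^2}\Big]\geq y\,\Phi_u(|z|).\label{pos2}
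\end{align}
The equality in (\ref{pos2}) holds separately for each term of $w$.

These inequalities allow us to make the action exactly Gaussian by a change of variables. The following lemma is a variant of the comb mappings of MacLane and Vinberg for entire functions with real zeros (see \cite{EY}). We give a direct proof.

\medskip\noindent{\bf Lemma 1.} \emph{The function $h(z)=z\sqrt{m(z)}$ is holomorphic and injective on $\Omega$, and preserves the sign of $\Im z$. Its image contains $\Sigma=\{\zeta:|\Im\zeta^2|<\pi/2\}$.}

\medskip\noindent\emph{Proof.} For $y>0$, (\ref{pos2}) says that $\Im(zm)>0$, so $-\theta<\arg m<\pi-\theta$. Also $m>0$ on $I$, and $m(\bar z)=\overline{m(z)}$. Hence the principal square root is holomorphic on $\Omega$, and $h$ preserves the sign of $\Im z$.

A difference quotient of $w$ in the upper half plane is an average of $w'$ along a segment, and is nonzero by (\ref{pos1}). So $w=-h^2$ is injective there, and therefore so is $h$. The lower half plane follows by reflection. On $I$, $w'$ has the sign of $-x$, so $h$ is increasing. This proves injectivity.

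The set $\Sigma$ is star-shaped, and $h(\Omega)$ is open and contains $0$. It remains to show that $h(\Omega)\cap\Sigma$ is closed in $\Sigma$. If it were not, there would be a sequence of points $z\in\Omega$, tending to infinity or to a point of $\mathbb R\setminus I$, along which $w(z)$ tends to a finite $t$ with $|\Im t|<\pi/2$. By reflection we may assume that $y\geq0$, and we may assume that $\theta$ converges. There are four cases.

(a) $z\to x\in\mathbb R\setminus I$. If some $1+\lambda x=0$, then $\Re w\to-\infty$. Otherwise $1+\lambda x<0$ for a finite, nonzero number of eigenvalues, all of the same sign. Each adds $\pi/2$ to the limit of $|\Im w|$, so $|\Im t|\geq\pi/2$.

(b) $z\to\infty$ and $0<\lim\theta<\pi$. Then (\ref{pos2}) gives $|w|\geq\Phi_u(|z|)\sin\theta\to\infty$.

The substitution $(z,\lambda)\to(-\bar z,-\lambda)$ conjugates $w$, so in the remaining cases we may take $z\to\infty$ with $\theta\to0$.

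(c) All $\lambda\geq0$. Every term of $z^2m$ in (\ref{m}) then has argument between $\theta$ and $2\theta$. Hence $-\Re w\geq\Phi_u(|z|)\cos2\theta\to\infty$.

(d) Some $\lambda<0$. Then $I$ is bounded above, so eventually $y>0$. Divide (\ref{pos2}) by $|z|$ and keep only the contribution of this eigenvalue:
\begin{equation}
\sin\theta\,\Re w-\cos\theta\,\Im w\geq\tfrac12\big[\sin\theta\,\log|1+\lambda z|-\cos\theta\,\arg(1+\lambda z)\big].
\end{equation}
The logarithm is eventually positive and $\arg(1+\lambda z)\to-\pi$. So $\Im t\leq-\pi/2$.

Each case is a contradiction. $\square$

\medskip
Let $g$ be the inverse of $h$ on $\Sigma$, so that $w(g(\zeta))=-\zeta^2$. The function
\begin{equation}
z(t)=g(i\sqrt t),\qquad\Re t>0,\quad|\Im t|<\pi/2,
\end{equation}
takes values in the upper half plane and solves $w(z(t))=t$. For real $t$ it traces the steepest descent contour $\Gamma$. This contour is the entire zero set of $\Im w$ in the upper half plane, since $h^2$ real and $\Im h>0$ force $h\in i\mathbb R_+$. By (\ref{pos1}), $dz/dt=1/w'$ has positive imaginary part, so $\Im z$ increases along $\Gamma$. By (\ref{pos2}) and (\ref{growth}),
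\begin{equation}\label{zbound}
\Phi_u(|z(t)|)\leq t,\qquad|z(t)|\leq C(1+t)^{2/3}\qquad(t>0).
\end{equation}
We now show that no other contour contributes.

\medskip\noindent{\bf Lemma 2.} \emph{Let $U$ be holomorphic on $\Omega$, with $|U(z)|\leq Ce^{C|z|}$ for $\Im z\geq1$. Then for every $N>0$,}
\begin{equation}
\int_0^{i\infty}dz\,e^{-Nw}\,U=\int_\Gamma dz\,e^{-Nw}\,U.
\end{equation}

\noindent\emph{Proof.} Fix $y>0$. By (\ref{pos1}), $\Im w(x+iy)$ is strictly decreasing in $x$. Its total decrease over either half line $\pm x>0$ is infinite if $q>0$, and is in any case at least
\begin{equation}
\frac12\sum_\lambda\int_0^\infty\frac{y\lambda^2\,dx}{(1+|\lambda|y+|\lambda|x)^2}=\frac12\sum_\lambda\frac{|\lambda|y}{1+|\lambda|y}.
\end{equation}
If $q=0$ this sum diverges, because otherwise $\Phi_u(R)\leq\frac R{16}\sum|\lambda|$ would contradict (\ref{growth}). So every horizontal line in the upper half plane meets $\Gamma$, at exactly one point.

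On the horizontal segment joining that point to $iy$, monotonicity gives $x\Im w\geq0$. By (\ref{pos2}), $\Re w\geq\Phi_u(|z|)$ on the segment. Its contribution is thus bounded by
\begin{equation}
C\int_{-\infty}^\infty dx\,\exp\big[C|x+iy|-N\Phi_u(|x+iy|)\big],
\end{equation}
which tends to zero as $y\to\infty$ by (\ref{growth}). The lemma follows from Cauchy's theorem. $\square$

\section{A general argument for any number of modes}

For $0<\omega<\pi/2$, let $T_\omega$ be the half strip $\Re t\geq-\omega$, $|\Im t|\leq\omega$. With $\left[{j\atop k}\right]$ the unsigned Stirling numbers of the first kind, define the finite combinations of Witten diagrams
\begin{equation}
b_j=\sum_{k=0}^j2^{j-k}\left[{j\atop k}\right]c_k .
\end{equation}

\medskip\noindent{\bf Theorem.} \emph{Under the assumption of section 3, the following hold for all $L$, $f$, $r$ and $X$.}

(i) \emph{The series $B(t)=\sum_kc_kt^k/k!$ converges for $|t|<\pi/2$ and extends holomorphically to $|\Im t|<\pi/2$. On each $T_\omega$ it obeys a bound $|B(t)|\leq C\exp(C|t|^{2/3})$.}

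(ii) \emph{For every $N>0$, $\;Z_N[X]=N\int_0^\infty dt\,e^{-Nt}B(t)$.}

(iii) \emph{For every $N>0$,}
\begin{equation}\label{fact}
Z_N[X]=b_0+\sum_{j=1}^\infty\frac{b_j}{(N+2)(N+4)\cdots(N+2j)},
\end{equation}
\emph{and the $j$-th term is $O(j^{-1-N/2+\eta})$ for every $\eta>0$.}

\medskip\noindent\emph{Proof.} Multiplying a series by $1/N$ replaces $B(t)$ by $\int_0^tB$, which preserves (i) and (ii). In proving these two statements we may therefore take $F$ to be independent of $N$.

We now attach the label $u$ to the objects of section 4. The set of pairs $(u,z)$ with $z\in\Omega_u$ is open. The function $h_u(z)$ is continuous on it, since the sum in (\ref{m}) equals $\int_0^1ds\,s\Tr[A(u)^2(1+szA(u))^{-1}]$. By Rouch\'e's theorem and the injectivity of $h_u$, the inverse $g_u(\zeta)$ is jointly continuous in $u$ and $\zeta\in\Sigma$. By Cauchy's formula, so is $g_u'(\zeta)$. Because $\Sigma$ does not depend on $u$, the integral
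\begin{equation}\label{psi}
\psi(\zeta)=\int_{|u|=1}du\,\Big(\frac{g_u(\zeta)}\zeta\Big)^{M-1}g_u'(\zeta)\,F\big(g_u(\zeta)u\big)
\end{equation}
is holomorphic on $\Sigma$. From $w_{-u}(z)=w_u(-z)$ we get $g_{-u}(\zeta)=-g_u(-\zeta)$, so $\psi$ is even. Set $\beta=M/2$ and
\begin{equation}
\Psi(t)=\frac{\Gamma(\beta)}2\prod_a(32\pi d_a)^{-1/2}\;\psi(i\sqrt t).
\end{equation}
Since $\psi$ is even, $\Psi$ is holomorphic on the whole strip $|\Im t|<\pi/2$.

To bound $\Psi$, let $t\in T_\omega$ with $\Re t\geq1$. The function $z_u$ maps the open rectangle of width $2$ and height $\pi$ centered at $\Re t$ into the upper half plane. By the Schwarz--Pick lemma, the hyperbolic distance between $z_u(t)$ and $z_u(\Re t)$ is at most a number $D$ that depends only on $\omega$. Both $\log|z|$ and $\log\Im z$ change by at most the hyperbolic distance. Using (\ref{zbound}) and the monotonicity of $\Im z_u$ along $\Gamma$, we find
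\begin{equation}
|z_u(t)|\leq C|t|^{2/3},\qquad\Im z_u(t)\geq e^{-D}\min_u\Im z_u(1)>0 .
\end{equation}
Cauchy's estimate, with a slightly larger $\omega$, then bounds $g_u'(i\sqrt t)=-2i\sqrt t\,dz_u/dt$ by a power of $|t|$ for $\Re t\geq2$. The rest of $T_\omega$ is compact. Together with (\ref{Fbound}), this gives
\begin{equation}\label{Psibound}
|\Psi(t)|\leq C\exp(C|t|^{2/3}),\qquad t\in T_\omega .
\end{equation}

Now write (\ref{Z}) in polar coordinates, and apply Lemma 2 on each ray:
\begin{equation}
\begin{aligned}
\int_Ed^M\sigma\,e^{-NS(i\sigma)}F(i\sigma)&=\int du\int_0^{i\infty}\frac{dz}i\Big(\frac zi\Big)^{M-1}e^{-Nw_u(z)}F(zu)\\
&=\int_0^\infty d\rho\,\rho^{M-1}e^{-N\rho^2}\psi(i\rho).
\end{aligned}
\end{equation}
In the second line we put $z=g_u(i\rho)$ and exchanged the integrals, as the uniform bounds above allow. With $t=\rho^2$, we have for every $N>0$
\begin{equation}\label{leroy}
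Z_N[X]=\frac{N^\beta}{\Gamma(\beta)}\int_0^\infty dt\,t^{\beta-1}e^{-Nt}\,\Psi(t).
\end{equation}
By Watson's lemma and (\ref{pert}), the Taylor coefficients of $\Psi$ are $c_k\Gamma(\beta)/\Gamma(\beta+k)$. It follows, by comparing Taylor coefficients, that
\begin{equation}\label{H}
B=\frac{d^{M-1}H}{dt^{M-1}},\qquad H(t)=\frac{t^{M-1}}{\Gamma(\beta)^2}\int_0^1ds\,[s(1-s)]^{\beta-1}\,\Psi(st).
\end{equation}
The strip and the sets $T_\omega$ are star-shaped. So (\ref{H}), (\ref{Psibound}) and Cauchy's estimate prove (i).

For $t>0$, $H$ is the convolution of $t^{\beta-1}\Psi/\Gamma(\beta)$ with $t^{\beta-1}/\Gamma(\beta)$. By (\ref{leroy}), its Laplace transform is $N^{-M}Z_N[X]$. Since $H=O(t^{M-1})$ at the origin, we can integrate by parts $M-1$ times without boundary terms. This proves (ii).

For (iii) we use the classical passage from Laplace integrals to factorial series \cite{No}. The map $t=-\frac12\log(1-v)$ sends the disc $|v|<1$ into the region $\Re t>-\frac12\log2$, $|\Im t|<\pi/4$, which lies inside $T_1$. Hence $B=\sum_je_jv^j$ on the disc. The expansion
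\begin{equation}
\frac{t^k}{k!}=2^{-k}\sum_j\left[{j\atop k}\right]\frac{v^j}{j!}
\end{equation}
gives $e_j=b_j/(2^jj!)$. By (i) and Cauchy's estimate, $|dB/dv|\leq C_\eta|1-v|^{-1-\eta}$ for every $\eta>0$. Applying Cauchy's formula to $dB/dv$ on the circle $|v|=1-1/j$, we find $e_j=O(j^{-1+\eta})$. Finally,
\begin{equation}
N\int_0^\infty dt\,e^{-Nt}(1-e^{-2t})^j=\frac{2^jj!}{(N+2)(N+4)\cdots(N+2j)}=O(j^{-N/2}).
\end{equation}
Taking $\eta<N/2$, we see that (ii) can be integrated term by term. This gives (\ref{fact}). $\square$

\medskip
Since $Z_N[1]>0$, the normalized correlator is, for every $N>0$, the ratio of two convergent sums of Witten diagrams. If only the diagrams through order $N^{-j}$ are used, the error is $O(j^{-N/2+\eta})$.

One can also sum the connected diagrams directly. We have $Z_N[1]=1+\int_0^\infty dt\,e^{-Nt}B'(t)$. On $T_\omega$, or on any compact star-shaped part of the strip, $|B'|\leq Ce^{|t|}$. The $j$-fold convolution of $B'$ is then bounded by $C^j|t|^{j-1}e^{|t|}/(j-1)!$, so the expansions of $1/Z_N[1]$ and $\log Z_N[1]$ converge in the Borel plane. Hence the Borel transforms of connected correlators are holomorphic in the same strip. Their Borel sums are exact once $N$ exceeds a threshold, which in this case may depend on the cutoff.

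\section{Concluding remarks}

The theorem holds for all values of $f$ and $r$, so after the sum has been performed these may be tuned as arbitrary functions of $N$ and $L$. The operators may likewise be rescaled and mixed. Whenever such a tuning gives the vector model a limit as $L\to\infty$, the summed bulk correlators have the same limit, and conversely. For the massive $O(2)$ model on a torus, a closely related smearing of the quartic interaction is known to converge to the continuum $\phi^4_3$ theory \cite{NZZ}. Our constants $C$ depend on $L$, however, and so we make no claim about the Borel summability of the renormalized $1/N$ series for critical exponents.

Sections 4 and 5 used only the form (\ref{S}) of the action and the bounds (\ref{growth}) and (\ref{Fbound}). They therefore apply to the lattice model with action $\frac12\phi\cdot\mathcal D\phi+\frac{g_0}N\sum_x(\phi_x^2)^2$ on any finite graph, for any real symmetric $\mathcal D$ and any $g_0>0$. Its effective action $\frac12\log\det(\mathcal D+\alpha)-\sum_x\alpha_x^2/(16g_0)$ is strictly concave on the set $\mathcal D+\alpha>0$, and tends to $-\infty$ at the boundary and at infinity. Expanding about its unique maximum $\alpha_*$ gives an action of our form, with $P=\mathcal D+\alpha_*$ and $q>0$, so that (\ref{growth}) is automatic. Thus (\ref{main}) holds for this model at all couplings and temperatures, although our bounds are not uniform in the volume.

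The strip also contains the negative real axis, which corresponds to the continuation $N\to-N$ used in de Sitter holography \cite{AHS}. Suppose that $X$ contains no currents, and replace $\Psi(t)$ by $\Psi(-t)$ in (\ref{leroy}). The substitution $\alpha=g_u(\rho)u$ turns this into the integral of $e^{NS(\alpha)}F(\alpha)$ over real $\alpha$ with $P+\alpha>0$, with the prefactor of (\ref{Z}). It converges because $-S(Ru)\geq\Phi_u(R)$ in this region, by (\ref{m}). Summed in this way, perturbation theory excludes the large negative masses at which the $Sp(N)$ wave function was found to diverge \cite{ADH}. It would be interesting to relate this to the Hilbert space proposed in \cite{ADMS}.

\appendix

\section{An example of divergence of the loop expansion}

Take $L=1$, $f=\infty$, $r=0$ and $X=1$, so that the $\Delta=2$ condition is imposed on the constant mode alone. We show that $B$ is not holomorphic in any strip wider than $|\Im t|<\pi/2$. In particular $B$ is not entire, and $\sum_kc_kN^{-k}$ diverges for every $N$.

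Rescale $z$ so that $\alpha(x)=z$. The eigenvalues are then $\lambda=(n^2-\frac14)^{-1}$, with multiplicity $n^2$. With $\nu^2=\frac14-z$,
\begin{equation}
w'(z)=\frac12\sum_{n\geq1}\Big[\frac{n^2}{n^2-\nu^2}-\frac{n^2}{n^2-\frac14}\Big]=-\frac\pi4\,\nu\cot\pi\nu .
\end{equation}
This has a simple zero at $\nu=\frac32$, that is at $z_*=-2$, which is the first instanton saddle of \cite{GHKPT}. Exactly one factor $1+\lambda z_*$ is negative. The limit of $w$ from the upper half plane is therefore
\begin{equation}
t_*=\frac{i\pi}2+\frac\pi2\;{\rm p.v.}\!\int_{1/2}^{3/2}d\nu\,\nu^2\cot\pi\nu=\frac{i\pi}2+\log2 .
\end{equation}

By (\ref{psi}), $\Psi(t)$ is proportional to $g'(i\sqrt t)+g'(-i\sqrt t)$, where $g'(\zeta)=-2\zeta/w'(g(\zeta))$. Near $z_*$ we have $w-t_*\simeq\frac12w''(z_*)(z-z_*)^2$, with $w''(z_*)$ real and negative. Let $z\to z_*$ along the ray $\arg(z-z_*)=\pi/4$. Then $t=w(z)$ tends to $t_*$ from inside the strip, $z=g(i\sqrt t)$, and $g'(i\sqrt t)$ diverges.

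The other term stays bounded. Indeed, the point $\tilde z=\overline{g(-i\sqrt t)}$ lies in the upper half plane, and $w(\tilde z)\to\log2-i\pi/2$. Since all $\lambda$ are positive, cases (a)--(d) of Lemma 1 show that any finite limit of $w$ at the real axis or at infinity has non-negative imaginary part. So $\tilde z$ remains in a compact subset of the upper half plane, where $w'\neq0$ by (\ref{pos1}).

Thus $\Psi$ is unbounded near $t_*$. For $M=1$, comparison of Taylor coefficients gives
\begin{equation}
\Psi(t)=\Big(\frac12+t\frac d{dt}\Big)\int_0^1\frac{ds}{\sqrt{1-s}}\,B(st).
\end{equation}
If $B$ were holomorphic in a wider strip, $\Psi$ would be holomorphic at $t_*$, which is a contradiction. The instanton therefore lies exactly on the edge of the strip. It makes the loop expansion diverge, although by the theorem it gives no separate contribution to the sum.

\end{document}
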